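\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ball}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pmax}{\varphi_{\max}}
\newcommand{\pmin}{\varphi_{\min}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Slope}{Slope}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\panel}[2]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{\underline{#1}} #2}}\par\medskip}

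\begin{document}

\title{The Sample Complexity of Intrinsic Dimension Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many random points are needed to recover the dimension $d$ of a compact submanifold of Euclidean space with reach $\tau$. For manifolds that are large compared with their reach, the answer is the square root of the number of $r$-balls needed to fill the manifold, where $r$ is within a constant factor of $\tau/\sqrt{\log d}$. This radius is much larger than $\tau/\sqrt d$, above which curvature makes the correlation dimension return the wrong integer. Our estimator uses only pairwise distances, adapts to the dimension and the volume, and tolerates rough densities and adversarial noise of size $c\tau/d^2$. Its guarantee does not involve the ambient dimension. The matching lower bound holds for every estimator, even without noise. The upper bound rests on an $L^2$ estimate for Gaussian kernels of complex bandwidth on a manifold of positive reach, which allows pair statistics to be extrapolated to scales at which the sample contains no pairs.
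\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of sample points needed to identify the intrinsic dimension of a data manifold. Lim, Oberhauser and Nanda \cite{LON} gave an explicit sufficient number for Local PCA, allowing noise and a non-uniform density. Their bound asks the sample to fill the manifold at a scale far below the reach. Methods that count close pairs need only the square root of such a number \cite{ER,GS}, but they too must work at a scale where curvature is negligible, and this scale shrinks polynomially with the dimension. We show that such a small scale is unnecessary, and we find the scale that is necessary.

\panel{Setup.}{Fix $\tau>0$ and $\kappa>1$. Let $M\subset\RR^D$ be a smooth compact submanifold without boundary, not necessarily connected, of dimension $d\ge1$ and reach at least $\tau$. Write $\omega_d$ for the volume of the unit $d$-ball, and suppose that the \emph{normalised volume} of $M$ is at most $N$:
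\[ \frac{\vol M}{\omega_d\tau^d}\le N. \]
Let $X$ have a measurable density $\varphi$ on $M$ whose supremum and infimum satisfy $\pmax\le\kappa\pmin$. Let $Y$ be a random vector with $|Y|\le s$, which may depend on $X$ in any way. We observe independent copies $X_1,\dots,X_m$ of $X+Y$.}

Our estimator starts from the average $\hat Z(t)$ of a Gaussian kernel $e^{-t|x-y|^2}$ over pairs of sample points. This average is governed by pairs at distance about $\sqrt{d/t}$. It decays like $t^{-d/2}$, but the exponent is accurate to the nearest half-integer only once $t$ is of order $d^2/\tau^2$. We measure it at $t$ of order $d\log d/\tau^2$ and extrapolate.

\panel{The extrapolated correlation dimension.}{Rescale so that $\tau=1$, and put $R=1/100$. Let $B$, and then $K$, be large constants depending only on $\kappa$. Let $\hat p(r)$ be the fraction of pairs of sample points within distance $r$, and define
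\[ \hat Z(t)=\binom m2^{-1}\sum_{i<j}e^{-t|X_i-X_j|^2}\,\one\{|X_i-X_j|\le R\}. \]
\emph{Pilot.} Put $n=\lceil K\log(2\kappa\,\hat p(R)/\hat p(R/4))\rceil$ and $a=n\log n$.

\smallskip
\emph{Extrapolation.} Put $\zeta_j=a+ja/(3n)$ for $1\le j\le3n$. For a trial dimension $k$ and $t\ge4a$, define
\begin{gather}
W_k(\zeta)=\zeta^{k/2}\Big(1+\frac\zeta a\Big)^{-n^2/\zeta}\Big(1+\frac\zeta{n^3}\Big)^{-a}\prod_{j=1}^{3n}\frac{\zeta+\zeta_j}{\zeta-\zeta_j},\nonumber\\
\hat Z_k(t)=\sum_{j=1}^{3n}c_j\hat Z(a+\zeta_j),\qquad c_j=\frac{\Res_{\zeta_j}W_k}{(t-a-\zeta_j)\,W_k(t-a)}.\label{coeff}
\end{gather}
\emph{Slopes.} Put $t_j=4aB^{j-1}$, and let $\Slope_j(F)$ be the integer nearest to $2\log_B(F(t_{j-1})/F(t_j))$. Set $k_1=\Slope_1(\hat Z)$, and $k_j=\Slope_j(\hat Z_{k_{j-1}})$ as long as $t_j\le n^2$. Return the last $k_j$, or $1$ if some step is undefined.

\smallskip
The estimator $\hat d$ is the most frequent value returned on $\lceil8\log(1/\delta)\rceil$ disjoint batches of equal size.}

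\panel{Main Results.}{
\begin{mainthm}[Upper bound]\label{thmA}
There are $C,c>0$ depending only on $\kappa$ such that, for all $d,D,N$ and $0<\delta<1/2$,
\[ s\le\frac{c\tau}{d^2}\quad\text{and}\quad m\ge\sqrt N\,(C\log 2d)^{d/4}\log\frac1\delta\quad\implies\quad\PP(\hat d=d)\ge1-\delta. \]
\end{mainthm}
\begin{mainthm}[Lower bound]\label{thmB}
There are $d_0,c>0$ depending only on $\kappa$ with the following property. Let $d\ge d_0$, $D\ge d^4$, $N\ge(\log d)^{8d}$ and
\[ m\le\sqrt N\,(c\log d)^{d/4}. \]
Then every estimator is wrong with probability more than $0.4$ on some noiseless instance of the Setup that has dimension $d$ or $d+1$ and normalised volume at most $N$.
\end{mainthm}}

\textbf{Remarks.} In the range of Theorem \ref{thmB}, the least sample size $m^*$ that suffices for confidence $0.9$ therefore satisfies
\[ \log m^*=\tfrac12\log N+\tfrac d4\log\log d+O(d). \]
Equivalently, for manifolds of volume $V$,
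\[ m^*=\sqrt{\frac{V}{\omega_dr^d}}\qquad\text{with}\qquad r\asymp\frac\tau{\sqrt{\log d}}. \]
The logarithm counts the dyadic scales between $\tau/\sqrt d$ and $\tau$. In the upper bound, each of these scales adds the same amount to the cost of extrapolation. In the lower bound, the manifold hides its dimension by being wrinkled at different scales in different places.

The estimator must be given $\tau$ and $\kappa$, but not $d$, $N$ or $s$. We have not optimised the constants and make no claim about practical performance. The manifolds in Theorem \ref{thmB} are disconnected. Its condition on $N$ says that the permitted volume is at least that of a flat ball of radius $\tau\log^8d$. We do not determine $m^*$ for smaller volumes.

\subsection{Structure of the paper}
Section \ref{sec2} bounds the Gaussian kernel of complex bandwidth as an operator on $L^2(M)$ (Proposition \ref{operator}). Section \ref{sec3} uses this bound to justify the extrapolation (Proposition \ref{extrap}). Section \ref{sec4} finds nearly equal distributions of pair distances in dimensions $d$ and $d+1$ (Proposition \ref{matching}), and Section \ref{sec5} realises them on random manifolds (Proposition \ref{pieces}). The two theorems are deduced in Section \ref{sec6}. Conventions and elementary lemmas are in the Appendix.

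\subsection{Related works}\mbox{}

\textbf{Upper bounds.} In our notation, the guarantee of \cite{LON} for Local PCA requires more than $N(dD)^{2d}$ points, a Lipschitz density, and noise below $\tau/(dD)^4$. The Wasserstein estimator of \cite{BJPR} is independent of $D$, but its guarantee for exact recovery involves the volume raised to a power of order $d^2$. The closest result to Theorem \ref{thmA} is due to Grillet and Souto \cite{GS}. They show that the correlation dimension \cite{GP} of a noiseless uniform sample is correct once $m\ge A_d+B_d\sqrt{\vol M}$, and they tabulate constants for $d\le10$. On a round sphere of radius $\tau$, the correlation dimension at scale $r$ has bias about $dr^2/4\tau^2$. That method therefore needs $r\lesssim\tau/\sqrt d$, and hence $\sqrt N(cd)^{d/4}$ points. Theorem \ref{thmA} replaces $d$ by $\log d$ in the base.

Estimating dimension from kernel sums goes back to \cite{HA,CSSS}, and finite-sample bounds for a local version appear in \cite{And}. In \cite{EGR}, undersampling is handled by fitting the whole correlation integral to that of a sphere.

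\smallskip
\textbf{Lower bounds.} Eckmann and Ruelle \cite{ER} argued that the correlation dimension needs the square root of the number of small balls, since it needs close pairs. Their argument concerns one algorithm and leaves the radius unspecified. Weinberger \cite{Wei} showed that exponentially many points can be necessary. Kim, Rinaldo and Wasserman \cite{KRW} studied a complementary question, the decay of the error probability as $m\to\infty$. We know of no earlier pair of bounds that determines the critical radius.

\smallskip
\textbf{Other techniques.} For a fixed smooth manifold, the decay $\lambda^{-d/2}$ in Proposition \ref{operator} follows from H\"ormander's theorem \cite{Hor}, with a constant that depends on $d$ and on many derivatives. We need a constant that depends only on the reach and is far smaller than $C^d$. The proof uses wave packets \cite{CF}, which are known to suit $C^{1,1}$ data \cite{Smi}. Formula \eqref{coeff} is a variant of Carleman's quenching function method \cite{Aiz}. Complex analysis and duality are combined in a similar spirit in population recovery \cite{PSW}. Comparing Poissonised samples through their low-order collisions is standard in distribution testing \cite{Val}, and random projections of manifolds are studied in \cite{BW}.

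\section{Gaussian kernels of complex bandwidth}\label{sec2}

In this section and the next, $\tau=1$ and $C,c$ are absolute constants. The mean $Z(t)=\EE\hat Z(t)$ is an entire function of $t$. For real $t$ it behaves like $(\pi/t)^{d/2}e^{\pm Cd^2/t}$, by Lemma \ref{real}. We prove that the upper bound survives when $t$ is almost imaginary.

Fix $\lambda\gg d$, and put
\[ \alpha=40d,\qquad z=\alpha+i\lambda,\qquad\KK(x,y)=e^{-z|x-y|^2}. \]
We use the charts of Lemma \ref{chart} and the weights
\begin{equation}\label{weight}
\Omega_A(r)=\exp\Big(Adr^2+\frac{\lambda r^2}{100}\one\{\lambda r^2>8d\}\Big).
\end{equation}
The first lemma is effective for functions concentrated within $\sqrt{d/\lambda}$ of a point.

\begin{lem}\label{onesided}
If $p\in M$ and $g$ is supported in $M\cap\Ball_{3R}(p)$, then
\[ \int_{M\cap\Ball_{3R}(p)}e^{\alpha|p-q|^2}\Big|\int_Mg(x)\KK(x,q)\dd x\Big|^2\dd q\le C\Big(\frac\pi\lambda\Big)^d\int_M|g(x)|^2\,\Omega_{320}(|x-p|)\dd x. \]
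\end{lem}
\begin{proof}
Take $p=0$, and write $x=u+f(u)$ and $q=v+f(v)$ in the chart at $p$. Then
\[ \KK(x,q)=e^{-z|x|^2}e^{-z|q|^2}\cdot e^{2\alpha x\cdot q}\,e^{2i\lambda f(u)\cdot f(v)}\cdot e^{2i\lambda u\cdot v}. \]
It suffices to treat separately the parts of $g$ on $\{\lambda|x|^2\le8d\}$ and on its complement. In both cases, split $e^{2\alpha x\cdot q}$ by Lemma \ref{split}(1) with $\beta=4$, and split $e^{2i\lambda f(u)\cdot f(v)}$ by Lemma \ref{split}(2). On the first set we use $|f(u)|\le4d/\lambda$, which costs $e^{16d|q|^2}$. On the second we use $|f(v)|\le9R^2/2$, which costs $e^{18R^2\lambda|x|^2}$. Taking tensor products, we get
\[ e^{2\alpha x\cdot q}e^{2i\lambda f(u)\cdot f(v)}=\langle\mathbf a(x),\mathbf b(q)\rangle,\qquad|\mathbf a(x)|^2\le2\Omega_{320}(|x|),\quad|\mathbf b(q)|^2\le2e^{36d|q|^2}. \]
The Jacobian of the chart satisfies $J(q)\le e^{d|q|^2}$, so $e^{\alpha|q|^2}|e^{-z|q|^2}|^2|\mathbf b(q)|^2J(q)\le2$. The left side of the claim is thus at most
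\[ 2\int_{\RR^d}\Big|\int g(x)e^{-z|x|^2}J(x)\,\mathbf a(x)\,e^{2i\lambda u\cdot v}\dd u\Big|^2\dd v. \]
By Plancherel's theorem this equals $2(\pi/\lambda)^d\int_M|g|^2|\mathbf a|^2e^{-2\alpha|x|^2}J\dd x$, and $e^{-2\alpha|x|^2}J\le1$.
\end{proof}

We now patch these local bounds together. We cannot afford to lose a factor $C^d$, so we use a decomposition whose constants are exact when $M$ is flat.

\begin{prop}\label{operator}
There is a kernel $\tilde\KK$ on $M\times M$ such that:
\begin{enumerate}
\item $|\tilde\KK|\le C^d$, and $\tilde\KK(x,y)=0$ if $|x-y|>5R$.
\item $|\tilde\KK(x,y)-\KK(x,y)|\le C^de^{-c\lambda}$ if $|x-y|\le R$.
\item As an operator on $L^2(M)$, it has norm at most $C(\pi/\lambda)^{d/2}e^{Cd^2/\lambda}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma_D$ and $\gamma_d$ be the centred Gaussian densities with variance $1/(2\lambda)$ per coordinate, on $\RR^D$ and on a $d$-dimensional subspace respectively.

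\textbf{Step 1: an anchor $p$ near $x$.} Put $\vartheta(x)=\int_{M\cap\Ball_R(x)}e^{-2\lambda|x-p|^2}\dd p$. For $p\in M$ and $\xi\in\RR^D$, write $u=x-p$ and define
\[ A(x,p,\xi)=\one\{|u|\le R\}\,\frac{e^{-2\lambda|u|^2}}{\vartheta(x)}\,e^{2zu\cdot\xi-z^2|u|^2/\lambda}. \]
For $|u|\le R$ we have $\int|A|^2\gamma_D(\xi)\dd\xi=\vartheta^{-2}e^{-2\lambda|u|^2+2\alpha^2|u|^2/\lambda}$. Use $\alpha\le\lambda$, integrate over $p$ in the chart at $x$ with Lemma \ref{gauss}(1), and bound $\vartheta$ from below with Lemma \ref{gauss}(2). This gives
\begin{equation}\label{xside}
\iint|A(x,p,\xi)|^2\,\Omega_{320}(|x-p|)\,\gamma_D(\xi)\dd\xi\dd p\le C\Big(\frac{2\lambda}\pi\Big)^{d/2}e^{Cd^2/\lambda}.
\end{equation}

\textbf{Step 2: an anchor $q$ near $y$.} Take independent vectors $G\sim\gamma_D$ in $\RR^D$ and $G'\sim\gamma_d$ in $T_yM$, and put $v=P_yG+G'$. Let $\mathcal E$ be the event that $v$ is the coordinate, in the chart at $y$, of a point $q=y+v+f(v)$ with $|q-y|\le R$. It contains $\{|v|\le R/2\}$, so $\PP(\mathcal E^{\mathrm c})\le C^de^{-c\lambda}$. On $\mathcal E$, put $\xi=G+y-q$. The pair $(q,\xi)$ has the following density with respect to $\gamma_D(\xi)\dd\xi\dd q$:
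\[ \Pi(y,q,\xi)=\one\{|q-y|\le R\}\,\frac{\gamma_d(P_y\xi)\,\gamma_D(\xi+q-y)}{J(q)\,\gamma_D(\xi)}. \]
Separating the tangential and normal parts of $\xi$, we find for $|q-y|\le R$ that
\[ \int\Pi^2\gamma_D\dd\xi=\frac{e^{2\lambda|f(v)|^2}}{J^2}\int_{T_yM}\gamma_d(\xi')\gamma_d(\xi'+v)^2\dd\xi'=\frac{e^{2\lambda|f(v)|^2}}{J^2}\Big(\frac\lambda{2\pi}\Big)^{d/2}\gamma'(v), \]
where $\gamma'$ is the density of $\mathcal N(0,\frac3{4\lambda}I_d)$. By Lemma \ref{gauss}(1),
\begin{equation}\label{yside}
\iint\Pi(y,q,\xi)^2\,\Omega_{320}(|y-q|)\,\gamma_D(\xi)\dd\xi\dd q\le C\Big(\frac\lambda{2\pi}\Big)^{d/2}e^{Cd^2/\lambda}.
\end{equation}

\textbf{Step 3: the kernel.} Write $\mathrm d\varpi=\one\{|p-q|\le3R\}\,\gamma_D(\xi)\dd\xi\dd p\dd q$, and define
\[ \tilde\KK(x,y)=\int A(x,p,\xi)\,\Pi(y,q,\xi)\,\frac{\KK(x,q)\KK(y,p)}{\KK(p,q)}\dd\varpi. \]
It vanishes for $|x-y|>5R$. The identity
\[ |x-y|^2=|x-q|^2+|y-p|^2-|p-q|^2-2u\cdot(y-q) \]
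and the relation $\xi=G+y-q$ show that
\[ \frac{\tilde\KK(x,y)}{\KK(x,y)}=\int_{M\cap\Ball_R(x)}\frac{e^{-2\lambda|u|^2}}{\vartheta(x)}\,\EE\Big[e^{2zu\cdot G-z^2|u|^2/\lambda};\ \mathcal E,\ |p-q|\le3R\Big]\dd p. \]
The random variable inside the expectation has mean $1$, and its $L^2$ norm is $e^{(\lambda+\alpha^2/\lambda)|u|^2}\le e^{5\lambda|u|^2/4}$. Also $\vartheta^{-1}\int_{M\cap\Ball_R(x)}e^{-3\lambda|u|^2/4}\dd p\le C^d$ by Lemma \ref{gauss}(2). This proves (1). If $|x-y|\le R$, then $|p-q|\le3R$ holds automatically on $\mathcal E$. The ratio then differs from $1$ by at most $C^d\,\PP(\mathcal E^{\mathrm c})^{1/2}$, which proves (2).

\textbf{Step 4: the norm.} For $g,h\in L^2(M)$ put
\[ U_1=\int g(x)A(x,p,\xi)\KK(x,q)\dd x,\qquad U_2=\int h(y)\Pi(y,q,\xi)\KK(y,p)\dd y. \]
The Cauchy--Schwarz inequality gives
\[ \Big|\iint g(x)\tilde\KK(x,y)h(y)\dd x\dd y\Big|^2\le\int e^{\alpha|p-q|^2}|U_1|^2\dd\varpi\cdot\int e^{\alpha|p-q|^2}|U_2|^2\dd\varpi. \]
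In the first factor, fix $(p,\xi)$, integrate over $q$ with Lemma \ref{onesided}, and then use \eqref{xside}. In the second, fix $(q,\xi)$, integrate over $p$ with the same lemma centred at $q$, and then use \eqref{yside}. The product is at most
\[ C\Big(\frac\pi\lambda\Big)^{2d}\Big(\frac{2\lambda}\pi\Big)^{d/2}\Big(\frac\lambda{2\pi}\Big)^{d/2}e^{Cd^2/\lambda}\|g\|_2^2\|h\|_2^2=C\Big(\frac\pi\lambda\Big)^de^{Cd^2/\lambda}\|g\|_2^2\|h\|_2^2.\qedhere \]
\end{proof}

Next we add the noise and the cutoff.

\begin{cor}\label{complex}
If $|\lambda|\ge a\gg d$, $s\le R/100$ and $as^2\le1$, then
\[ |Z(a+i\lambda)|\le C\pmax\Big(\frac\pi{|\lambda|}\Big)^{d/2}\exp\Big(\frac{Cd^2}{|\lambda|}+\frac{C\lambda^2s^2}a\Big)+C^d\pmax e^{-ca}. \]
\end{cor}
\begin{proof}
By conjugation we may assume $\lambda>0$. Put $t=a+i\lambda$ and $b=a-\alpha\ge a/2$. Let $(X',Y')$ be an independent copy of $(X,Y)$, and write $\Delta=X-X'$ and $\Delta'=Y-Y'$. Then
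\[ Z(t)=\EE\big[\KK(X,X')\mathcal M;\ |\Delta+\Delta'|\le R\big],\qquad\mathcal M=e^{-b|\Delta|^2-2t\Delta\cdot\Delta'-t|\Delta'|^2}, \]
and $|\mathcal M|\le Ce^{-a|\Delta|^2/4}$. Compare the integrand with $\tilde\KK(X,X')\mathcal M$. For $|\Delta|\le R/2$ they differ by at most $C^de^{-c\lambda}$. For $R/2<|\Delta|\le5R$ both are at most $C^de^{-ca}$, and for $|\Delta|>5R$ both vanish. Since $\PP(|\Delta|\le5R)\le C^d\pmax$, the expectations differ by at most $C^d\pmax e^{-ca}$.

For a standard Gaussian vector $G$ in $\RR^D$,
\[ \mathcal M=\EE_G\Big[e^{i\sqrt{2b}\,G\cdot(X+tY/b)}\,e^{-i\sqrt{2b}\,G\cdot(X'+tY'/b)}\Big]\,e^{(t^2/b-t)|Y-Y'|^2}. \]
Each factor inside $\EE_G$ has squared $L^2$ norm at most $e^{4\lambda^2s^2/b}$. In the last factor we have $|t^2/b-t|\le6\lambda^2/a$. Expand the square there and apply Lemma \ref{split}(1) to the cross term. We obtain $\mathcal M=\langle\mathbf a(X,Y),\mathbf b(X',Y')\rangle$ with $|\mathbf a|,|\mathbf b|\le e^{C\lambda^2s^2/a}$. Finally, apply Proposition \ref{operator}(3) to the vector-valued functions $\varphi(x)\EE[\mathbf a\mid X=x]$ and $\varphi(y)\EE[\mathbf b\mid X'=y]$, and use $\int\varphi^2\le\pmax$.
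\end{proof}

\section{Extrapolation of the correlation sum}\label{sec3}

We now show that \eqref{coeff} recovers $Z(t)$ for $t$ as large as $n^2$, provided that the trial dimension is accurate enough. Each factor of $W_k$ has one task. The first cancels the decay of $Z$, the second cancels the effect of curvature on the imaginary axis, and the third suppresses noise and very high frequencies. The last factor has modulus $1$ on the imaginary axis and is large at the point where we evaluate.

\begin{prop}\label{extrap}
Let $n\ge Kd$, with $K$ large in terms of $\kappa$, and let $a=n\log n$ and $s\le n^{-2}$. Suppose that $4a\le t\le n^2$, $0\le k\le2d$ and $|k-d|\le n^2/t$. Then, for an absolute constant $C_1\ge1$, the coefficients in \eqref{coeff} satisfy
\[ \Big|Z(t)-\sum_jc_jZ(a+\zeta_j)\Big|\le\frac{Z(t)}4,\qquad\sum_j|c_j|\,Z(a+\zeta_j)\le\kappa C_1^n\,Z(t). \]
\end{prop}
\begin{proof}
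Write $W=W_k$, $T=t-a\ge3a$ and $\nu=n^2/T$, so that $\nu\ge\max(1,|k-d|)$. Put $I=\pi^{d/2}T^{(k-d)/2}$. The function $Z(a+\zeta)W(\zeta)$ is meromorphic for $\Re\zeta>0$, is continuous up to the imaginary axis, and is $O(|\zeta|^{k/2-a})$ at infinity. The residue theorem gives
\begin{equation}\label{cauchy}
Z(t)-\sum_jc_jZ(a+\zeta_j)=\frac1{2\pi W(T)}\int_\RR\frac{Z(a+i\lambda)W(i\lambda)}{T-i\lambda}\dd\lambda.
\end{equation}

\textbf{The value at $T$.} We have $(1+T/a)^{-\nu}\ge n^{-\nu}$ and $(1+T/n^3)^{-a}\ge n^{-1}$. Each factor of the product is at least $e^{2a/T}$, so the product is at least $n^{6\nu}$. By Lemma \ref{real},
\[ Z(t)\ge c\pmin(\pi/T)^{d/2}e^{-da/2T-Cd^2/T}\ge c\pmin(\pi/T)^{d/2}n^{-\nu}. \]
Together these give
\begin{equation}\label{atT}
W(T)Z(t)\ge c\,\pmin\,I\,n^{3\nu}.
\end{equation}

\textbf{The range $|\lambda|\le n^3$.} Put $\ell=\max(a,|\lambda|)$. Use Corollary \ref{complex} if $|\lambda|\ge a$, noting that $C^de^{-ca}\le n^{-3d/2}$. If $|\lambda|<a$, use $|Z(a+i\lambda)|\le Z(a)$ and Lemma \ref{real}. In both cases
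\[ |Z(a+i\lambda)|\le C\pmax\Big(\frac\pi\ell\Big)^{d/2}\exp\Big(\frac{Cd^2}\ell+\frac{C\lambda^2}{an^4}\Big). \]
The second factor of $W(i\lambda)$ has modulus $\exp(-\frac{n^2}\lambda\arctan\frac\lambda a)$, and the third has modulus $(1+\lambda^2/n^6)^{-a/2}$. Since $a^2=n^2\log^2n$, it follows that
\[ |W(i\lambda)|\le\ell^{k/2}\exp\Big(-\frac{\pi n^2}{4\ell}-\frac{\lambda^2\log^2n}{4an^4}\Big). \]
For large $K$ the product of the two bounds is at most $C\pmax\pi^{d/2}\ell^{(k-d)/2}$. As $n^{-2}\le\ell/T\le n^2$, this is at most $C\pmax In^\nu$. This range contributes at most $C\pmax In^\nu\log n$ to the integral in \eqref{cauchy}.

\textbf{The range $|\lambda|>n^3$.} With $x=|\lambda|/n^3$ we have
\[ |W(i\lambda)|\le n^{3d}x^d(1+x^2)^{-a/2}\le n^{3d}2^{-a/4}x^{-1},\qquad|Z(a+i\lambda)|\le Z(a)\le C^d\pmax. \]
The contribution is at most $C^d\pmax n^{3d}2^{-a/4}\le\pmax n^{-d}\le\pmax I$. By \eqref{atT}, the right side of \eqref{cauchy} is at most $C\kappa n^{-2}\log n\cdot Z(t)$ in modulus. This proves the first claim.

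\textbf{The coefficients.} We have $T-\zeta_j\ge a$ and
\[ |\Res_{\zeta_j}W|\le4a\,(2a)^{k/2}\frac{(12n)^{3n-1}}{(j-1)!\,(3n-j)!}\le C^na^{1+k/2}. \]
Also $Z(a+\zeta_j)\le Z(a)\le C^d\pmax(\pi/a)^{d/2}$. Hence $W(T)\sum_j|c_j|Z(a+\zeta_j)\le C^n\pmax In^\nu$, and \eqref{atT} gives the second claim.
\end{proof}

\section{Matching pair distances across dimensions}\label{sec4}

We turn to the lower bound. In this section and the next, $d$ is large and constants depend only on $\kappa$. Fix $\epsilon\in(0,1/2)$ with $(1+\epsilon)/(1-\epsilon)<\kappa$, and put
\[ \rho_0=\epsilon^2/2,\qquad\eta=\rho_0/16,\qquad\beta_0=d/\log^2d. \]
The following functions will turn out to be densities of squared distances on random wrinkled spheres. The parameter $\sigma$ describes the wrinkles, $\beta$ the radius, and $(\rho,\theta)$ a small oscillation of the sampling density.

\begin{defn}\label{template}
A \emph{template} consists of a positive measure $\sigma$ on $[d^{-1},d^{-2/3}]$ with $\int x^{-1}\dd\sigma\le3$, and numbers $\beta\in[\beta_0,d/\log d]$, $\rho\in\{0,\rho_0\}$ and $\theta\ge0$. Write $|\sigma|$ for the total mass, and for $w\ge0$ put
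\[ b(w)=\int\frac w{w+x}\dd\sigma(x),\qquad\Psi(w)=w(1+b(w)). \]
The \emph{profile} of the template in dimension $k\in\{d,d+1\}$ is
\[ f(w)=\Psi(w)^{k/2-1}\,\Psi'(w)\,\exp\Big(-\frac{\beta\Psi(w)}{1+|\sigma|}\Big)\,(1+\rho e^{-\theta w}). \]
Let $\mathcal F_k\subset L^1(0,\infty)$ be the convex set of averages of such profiles over a random template.
\end{defn}

\begin{prop}\label{matching}
There are $f_d\in\mathcal F_d$ and $f_{d+1}\in\mathcal F_{d+1}$ such that
\[ \|f_d-\sqrt d\,f_{d+1}\|_{L^1}\le(C/\log d)^{d/2}. \]
\end{prop}

We work in the Banach algebra $\mathcal A$ of Laplace transforms of finite signed measures on $[0,\infty)$, where $\|F\|$ is the total variation of the measure. A bounded completely monotone function has $\|F\|=F(0)$. See \cite{SSV} for these functions and for Bernstein functions.

Put $z=dw$ and $E_0=1/(1+z)$. Let $L$ be the largest power of $2$ not exceeding $d^{1/3}$. For powers of two $\ell\le L$, define
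\[ u_\ell=\frac z{z+\ell},\qquad G_\ell=e^{\eta\ell u_\ell}. \]
A wrinkle of wavelength $\sqrt{\ell/d}$ multiplies a profile by approximately $G_\ell$. The next lemma shows that small multiples of the $G_\ell$, taken over all scales together, almost cancel the constant $1$.

\begin{lem}\label{corona}
There are functions $p_\ell$ with $\sum_\ell\|E_0p_\ell\|\le\eta$ such that $H=1+\sum_\ell p_\ell G_\ell$ satisfies $0\le H\le\exp(L-cz\log d)$ for $z\ge0$.
\end{lem}
\begin{proof}
Let $\mathbb H=\{\Re z\ge-1/4\}$. Suppose $p$ is bounded and holomorphic on $\mathbb H$ and real on the real axis. By the Paley--Wiener theorem, $p(z)/(1+z)=\int_0^\infty e^{-\theta z}g(\theta)\dd\theta$ with $\int g^2e^{\theta/2}\dd\theta\le C\sup_{\mathbb H}|p|^2$. Hence $\|E_0p\|\le C\sup_{\mathbb H}|p|$, and it suffices to make $\sum_\ell\sup_{\mathbb H}|p_\ell|$ small. On $\mathbb H$ we have $|u_\ell|\le1$ and $\ell\Re u_\ell\ge\ell|u_\ell|^2-1$, so
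\begin{equation}\label{Glower}
|G_\ell|\ge e^{-1}\exp(\eta\ell|u_\ell|^2).
\end{equation}

Put $\gamma=\eta/800$. For a power of two $\ell_0$ and a number $0<c_0\le\gamma/100$, both chosen below, define
\[ H_{\ell,\ell'}(z)=\exp\Big(-c_0\int_\ell^{\ell'}\frac{z^2}{y(z+y)}\dd y\Big),\qquad H=H_{\ell_0,L}. \]
The integrand equals $z/y-z/(z+y)$. Therefore, on $\mathbb H$,
\begin{equation}\label{Hbound}
|H_{\ell_0,\ell}|\le\exp\big(c_0\ell-c_0\Re z\log(\ell/\ell_0)\big)\le e^{2c_0\ell}.
\end{equation}
The disc $|u_\ell|\le1/3$ lies in $|z|\le\ell/2$, where $H_{\ell,L}$ is holomorphic and $|\log H_{\ell,L}|\le c_0\ell$. Let $T_\ell$ be the Taylor polynomial of $H_{\ell,L}$ of degree $\lfloor\gamma\ell\rfloor$ in the variable $u_\ell$. Its $j$th coefficient is at most $e^{c_0\ell}3^j$ in modulus. So the functions $A_\ell=H_{\ell_0,\ell}T_\ell$, for $\ell_0\le\ell\le L$, satisfy on $\mathbb H$
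\[ |A_\ell|\le2e^{3c_0\ell}3^{\gamma\ell},\qquad\text{and}\qquad|A_\ell-H|\le2e^{3c_0\ell}2^{-\gamma\ell}\ \text{ where }|u_\ell|\le1/6. \]
Set $p_{\ell_0}=(A_{\ell_0}-1)/G_{\ell_0}$, and $p_\ell=(A_\ell-A_{\ell/2})/G_\ell$ for $\ell>\ell_0$. Since $A_L=H$, we get $H=1+\sum_{\ell\ge\ell_0}p_\ell G_\ell$.

Let $\ell>\ell_0$. Where $|u_\ell|\le1/20$ we have $|u_{\ell/2}|\le1/6$, so \eqref{Glower} gives $|p_\ell|\le11e^{3c_0\ell}2^{-\gamma\ell/2}$. Elsewhere it gives $|p_\ell|\le11e^{3c_0\ell}3^{\gamma\ell}e^{-2\gamma\ell}$. In both cases $|p_\ell|\le11e^{-\gamma\ell/4}$, and we fix $\ell_0$ so that the sum of these bounds is small enough. Next, $A_{\ell_0}=T_{\ell_0}$, and Cauchy's estimates give $|T_{\ell_0}-1|\le2(e^{c_0\ell_0}-1)3^{\gamma\ell_0}$ on $\mathbb H$. We fix $c_0$ so that this is small enough too. Both choices depend only on $\eta$, and \eqref{Hbound} with $\ell=L$ gives the bound on $H$.
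\end{proof}

\begin{proof}[Proof of Proposition \ref{matching}]
\textbf{Step 1: two families of profiles.} In this step $o(1)$ denotes an element of $\mathcal A$ whose norm tends to $0$ as $d\to\infty$, uniformly in $\ell$. For any template, $|\sigma|\le3d^{-2/3}$, and both $\|b\|$ and $\|\Psi'-1\|$ are at most $2|\sigma|$. Since $d\|b\|^2\to0$,
\[ \Psi^{k/2-1}\Psi'=w^{k/2-1}e^{db/2}(1+o(1)). \]
Moreover $\beta_0\Psi/(1+|\sigma|)=\beta_0w-h$, where
\[ h=\frac{\beta_0}{1+|\sigma|}\int\frac{wx}{w+x}\dd\sigma(x),\qquad\|h\|\le6d^{-1/3}. \]
Let $\sigma_\ell$ be the point mass of weight $2\eta\ell/d$ at $\ell/d$, and let $\sigma_*$ have density $d^{-1}x^{-1}$ on $[1/d,1/\beta_0]$. For these two measures, $e^{db/2}$ equals $G_\ell$ and $\sqrt{(1+z)/(1+\beta_0w)}$ respectively. Put
\[ P=w^{d/2-1}e^{-\beta_0w}\sqrt{\frac{1+z}{1+\beta_0w}},\qquad E=1-\sqrt{\frac z{1+z}}. \]
The template $(\sigma_\ell+\sigma_*,\beta_0,\rho,\theta)$ shows that
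\begin{equation}\label{famd}
PG_\ell\,(1+o(1))(1+\rho e^{-\theta w})\in\mathcal F_d.
\end{equation}

In dimension $d+1$, use $(\sigma_\ell,\beta_0(1+y),\rho',\theta)$, where $y$ is random with density proportional to $y^{-1/2}e^{-y}$ on $[0,y_0]$ and $y_0=\log d-1$. The average of the exponential factor of the profile is
\[ \frac{e^{-\beta_0w+h}}{\sqrt{1+\beta_0w-h}}\cdot\frac{1-\erfc\sqrt{y_0(1+\beta_0w-h)}}{1-\erfc\sqrt{y_0}}=\frac{e^{-\beta_0w}}{\sqrt{1+\beta_0w}}\,(1+o(1)). \]
Here we used that $x\mapsto\erfc\sqrt x$ is completely monotone, so that the $\erfc$ term in the numerator has norm at most $\erfc\sqrt{y_0(1-\|h\|)}$, which tends to $0$. Therefore
\begin{equation}\label{famd1}
PG_\ell\,(1-E)(1+o(1))(1+\rho'e^{-\theta w})\in\sqrt d\,\mathcal F_{d+1}.
\end{equation}
If $U$ has the arcsine law on $[0,1]$, then $E=\EE\frac U{U+z}$ and $(1+z)E=\EE[U+(1-U)\frac U{U+z}]$. Thus $E=E_0E_1$ with $\|E_1\|=1$.

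\textbf{Step 2: duality.} Let $\Delta$ be the $L^1$ distance between $\mathcal F_d$ and $\sqrt d\,\mathcal F_{d+1}$. By the Hahn--Banach theorem there is a function $\phi$ with $|\phi|\le1$ such that $\int\phi\,(f_d-\sqrt d\,f_{d+1})\ge\Delta$ for all $f_d\in\mathcal F_d$ and $f_{d+1}\in\mathcal F_{d+1}$. For bounded $F$, define the finite seminorm
\[ S(F)=\sup_{\theta\ge0}\Big|\int_0^\infty\phi\,P\,F\,e^{-\theta w}\dd w\Big|. \]
It satisfies $S(FF')\le S(F)\|F'\|$ for $F'\in\mathcal A$. Subtracting \eqref{famd1} from \eqref{famd} gives
\[ \Delta\le(\rho-\rho')\int\phi\,PG_\ell\,e^{-\theta w}\dd w+2S(G_\ell E_0)+o(1)\,S(G_\ell). \]
We may choose any $\theta$ and either sign in $\rho-\rho'=\pm\rho_0$. So for large $d$,
\begin{equation}\label{dual}
\Delta+\tfrac12\rho_0\,S(G_\ell)\le2S(G_\ell E_0).
\end{equation}

\textbf{Step 3: absorption.} The function $1/G_\ell$ is the Laplace transform in $w$ of a compound Poisson law with mean $\eta d$. Since $\|E_0(1-e^{-\theta w})\|\le2\theta/d$, we get $\|E_0(1-1/G_\ell)\|\le2\eta$. Hence $S(G_\ell E_0)\le S(E_0)+2\eta S(G_\ell)$. As $\rho_0=16\eta$, inequality \eqref{dual} becomes
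\[ \Delta+4\eta\,S(G_\ell)\le2S(E_0)\qquad\text{for every }\ell. \]
Lemma \ref{corona} now yields
\[ S(E_0)\le S(E_0H)+\sum_\ell\|E_0p_\ell\|\,S(G_\ell)\le S(E_0H)+\tfrac12S(E_0). \]
Finally $PE_0\le w^{d/2-1}$, and so
\[ \Delta\le4S(E_0H)\le4e^L\int_0^\infty w^{d/2-1}e^{-cwd\log d}\dd w\le\Big(\frac C{\log d}\Big)^{d/2}. \]
Enlarging $C$ gives the required pair of functions.
\end{proof}

\section{Random manifolds with prescribed pair distances}\label{sec5}

Here we show that every element of $\mathcal F_k$ comes from a random manifold whose reach is bounded below.

\begin{prop}\label{pieces}
Let $k\in\{d,d+1\}$, $f\in\mathcal F_k$ and $D\ge d^4$. There are a random round $k$-sphere $\Sph\subset\RR^{k+1}$, random smooth maps $\psi:\Sph\to[1-\epsilon,1+\epsilon]$ and $F:\Sph\to\RR^D$, and an event $\mathcal G$, such that:
\begin{enumerate}
\item For each Borel set $U\subseteq\RR^D$,
\[ \EE\Big[\frac2{k\omega_k\vol\Sph}\iint_{\Sph\times\Sph}\psi(x)\psi(y)\,\one_U(F(x)-F(y))\dd x\dd y\Big]=\int_0^\infty f(w)\,\mathcal N\big(0,\tfrac wDI_D\big)(U)\dd w. \]
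\item $\PP(\mathcal G)\ge1/2$, and the complement of $\mathcal G$ contributes at most $(C/\log d)^{d/2}$ to this expectation.
\item On $\mathcal G$, the radius of $\Sph$ lies in $[1,\log^{3/2}d]$, the map $F$ is an embedding with $|F|\le d$ and Jacobian $1+o(1)$, and $F(\Sph)$ has reach at least $1/40$.
\end{enumerate}
\end{prop}
\begin{proof}
By first drawing the template, we may assume that $f$ is a single profile. We then construct $F$, $\Sph$ and $\psi$ independently.

\textbf{Step 1: the map.} The function $\Psi'=1+\int(1-x^2/(w+x)^2)\dd\sigma$ is a Bernstein function, so $1/\Psi'$ is completely monotone. The inverse $\Phi=\Psi^{-1}$ satisfies $\Phi'=(1/\Psi')\circ\Phi$. Induction with the Fa\`a di Bruno formula shows that $\Phi$ is a Bernstein function too. It is analytic at $0$, its linear part has slope $1/(1+|\sigma|)$, and
\[ \Phi'(0)=1,\qquad|\Phi''(0)|=2\!\int\! x^{-1}\dd\sigma\le6,\qquad\Phi'''(0)=3\Phi''(0)^2+6\!\int\! x^{-2}\dd\sigma\le Cd. \]
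By Schoenberg's theorem \cite{Sch}, there is a smooth map $\Theta$ from $\RR^{k+1}$ to a separable Hilbert space with $\Theta(0)=0$ and $|\Theta(x)-\Theta(y)|^2=\Phi(|x-y|^2)$. We take it to be the orthogonal sum of the linear map $x/\sqrt{1+|\sigma|}$ and the corresponding map for the rest of $\Phi$. For a unit vector $v$, differentiation gives
\[ |\partial_v\Theta|=1,\quad|\partial_v\Theta(x)-\partial_v\Theta(0)|\le2\sqrt{|\sigma|},\quad|\partial_v^2\Theta|^2=6|\Phi''(0)|\le36,\quad|\partial_v^3\Theta|^2=60\Phi'''(0). \]
Let $\mathsf A$ be a matrix with $D$ rows, infinitely many columns and independent $\mathcal N(0,1/D)$ entries. Let $F=\mathsf A\Theta$. This Gaussian field has a smooth covariance, hence a smooth version, and $F(x)-F(y)$ has law $\mathcal N(0,\frac wDI_D)$ with $w=\Phi(|x-y|^2)$.

\textbf{Step 2: the sphere and the weight.} Put $\beta'=\beta/(1+|\sigma|)$. Let $\Sph$ be centred at $0$ with radius $\varrho$, where $4\beta'\varrho^2$ has the Gamma law of shape $k/2$. Given $x\in\Sph$, the volume of $\{y\in\Sph:|x-y|^2\le t\}$ has derivative
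\[ \frac{k\omega_k}2\,t^{k/2-1}\Big(1-\frac t{4\varrho^2}\Big)_+^{k/2-1},\qquad\text{and}\qquad\EE\Big(1-\frac t{4\varrho^2}\Big)_+^{k/2-1}=e^{-\beta't}. \]
The function $e^{-\theta\Phi(|x|^2)}$ is positive definite, so it is the characteristic function of a random vector $\xi$. With an independent uniform angle $\vartheta$, put $\psi(x)=1+\sqrt{2\rho}\cos(\xi\cdot x+\vartheta)$. Then $\EE\psi(x)=1$ and $\EE\psi(x)\psi(y)=1+\rho e^{-\theta\Phi(|x-y|^2)}$. The substitution $t=\Psi(w)$ gives (1).

\textbf{Step 3: the good event.} We use the matrix deviation inequality \cite{LMPV}. For a bounded set $\mathcal T$ of Gaussian width $\mathrm w(\mathcal T)$, with probability at least $1-2e^{-u^2}$,
\[ \sup_{y\in\mathcal T}\big||\mathsf Ay|-|y|\big|\le CD^{-1/2}\Big(\mathrm w(\mathcal T)+u\sup_{y\in\mathcal T}|y|\Big). \]
It extends to Hilbert space through finite subsets. Let $\mathcal T$ consist of the vectors $\partial_v\Theta(x)$, $\partial_v\Theta(x)-\partial_v\Theta(0)$ and $\partial_v^2\Theta(x)$, for $|x|\le d$ and $|v|=1$. They have norm at most $6$ and are $C\sqrt d$-Lipschitz in $(x,v)\in\RR^{2k+2}$. Dudley's inequality gives $\mathrm w(\mathcal T)\le C\sqrt{d\log d}$. So with probability at least $1-2d^{-d}$, the supremum is at most $C\sqrt{d\log d}/d^2=o(1/d)$. Let $\mathcal G$ be the event that this holds and that $1\le\varrho^2\le\log^3d$. It is independent of $(\xi,\vartheta)$.

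On $\mathcal G$ and for $|x|,|y|\le d$, the derivative $F'(x)$ has singular values $1+o(1/d)$ and differs from $F'(0)$ by $o(1)$. Moreover
\[ |F(y)-F(x)|\ge\tfrac12|y-x|,\qquad|F(y)-F(x)-F'(x)(y-x)|\le4|y-x|^2. \]
For $x,y\in\Sph$, the vector $y-x$ is within $|y-x|^2/2$ of $T_x\Sph$. Thus $F(y)-F(x)$ is within $20|F(y)-F(x)|^2$ of the tangent space at $F(x)$. Federer's criterion \eqref{federer} gives (3).

The Gamma law gives $\PP(\varrho<1)\le(4\beta)^{k/2}/\Gamma(\frac k2+1)\le(C/\log d)^{d/2}$, as well as $\PP(\varrho^2>\log^3d)\le2^{k/2}d^{-d}$ and $\EE\varrho^{2k}\le(C\log d)^{2k}$. The contribution in (2) is at most $C^d\,\EE[\varrho^k;\mathcal G^{\mathrm c}]$. We bound it directly on $\{\varrho<1\}$, and by the Cauchy--Schwarz inequality on the rest of $\mathcal G^{\mathrm c}$. This proves (2).
\end{proof}

\section{Sample complexity of dimension estimation}\label{sec6}

\subsection{Proof of Theorem A}
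Take $\tau=1$. By Hoeffding's inequality, it suffices to show that one batch of $m\ge\sqrt N(C_\kappa\log2d)^{d/4}$ points returns $d$ with probability at least $3/4$. Here $C_\kappa$ denotes constants depending on $\kappa$, and $C$ is absolute. Let $\mu$ be the law of $X+Y$.

\textbf{The pilot.} Let $r\in\{R/4,R\}$ and $s\le R/100$. By Lemma \ref{chart}, every $x$ within $s$ of $M$ satisfies
\begin{equation}\label{balls}
\pmin\,\omega_d(0.9r)^d\le\mu(\Ball_r(x))\le\pmax\,\omega_d(1.1r)^d.
\end{equation}
Suppose that $\hat p(R)$ and $\hat p(R/4)$ are within relative error $1/3$ of their means. Then their ratio lies between $3^d/(2\kappa)$ and $2\kappa5^d$, so $Kd\le n\le K'd$ with $K'$ depending only on $\kappa$. We choose $c$ in the theorem so that $s\le(K'd)^{-2}$.

\textbf{Concentration.} Let $\mathcal E$ be the event that the two pilot statistics are this accurate and that, for every integer $n\in[Kd,K'd]$,
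\[ |\hat Z(t)-Z(t)|\le\frac{Z(t)}{4\kappa C_1^n}\qquad\text{for }t\in\{t_0,t_1,a+\zeta_1,\dots,a+\zeta_{3n}\}. \]
This involves at most $C_\kappa d^2$ U-statistics. Each has a kernel $\chi$ with values in $[0,1]$ and a mean $\bar\chi$. All the bandwidths satisfy $d\ll t\le C_\kappa d\log2d$. Use Lemma \ref{real} and \eqref{balls}, together with $\pmin\ge1/(\kappa N\omega_d)$ and $\omega_d\le(2\pi e/d)^{d/2}$, to get
\[ \sup_{x\in\operatorname{supp}\mu}\int\chi(x,\cdot)\dd\mu\le C_\kappa^d\,\bar\chi,\qquad\bar\chi\ge\frac1{C_\kappa^d\,N(\log2d)^{d/2}}. \]
By the variance formula for U-statistics, the variance is at most $4C_\kappa^d\bar\chi^2/m+4\bar\chi/m^2$. Chebyshev's inequality and a union bound give
\[ \PP(\mathcal E^{\mathrm c})\le C_\kappa^d\Big(\frac1m+\frac{N(\log2d)^{d/2}}{m^2}\Big). \]
Since $N\ge5^{-d}$ by Lemma \ref{chart}, this is at most $1/4$ for the stated $m$.

\textbf{The slopes.} Assume $\mathcal E$. Suppose that $F$ is within a factor $2$ of $Z$ at $t_{j-1}$ and $t_j$. By Lemma \ref{real}, its slope before rounding differs from $d$ by at most
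\[ \frac{2\log(C\kappa)+Cd^2/t_{j-1}}{\log B}\le\frac14+\frac{Cd^2}{t_{j-1}}, \]
once $B$ is large. If the last term is below $1/4$, rounding gives exactly $d$. Otherwise the error after rounding is at most four times that term. In both cases
\begin{equation}\label{slope}
|\Slope_j(F)-d|\le C_2d^2/t_{j-1}
\end{equation}
for an absolute constant $C_2$. In particular $k_1$ obeys \eqref{slope}.

Suppose $k_j$ obeys \eqref{slope} and $t_{j+1}\le n^2$. If $K$ is large in terms of $B$, then $0\le k_j\le2d$ and $|k_j-d|\le n^2/t_{j+1}$. So Proposition \ref{extrap} applies at $t_j$ and at $t_{j+1}$. At both points the extrapolation error and the sampling error of $\hat Z_{k_j}$ are each at most $Z/4$. Hence $k_{j+1}$ obeys \eqref{slope}. For the last index $j$ we have $t_{j-1}>n^2/B^2$, and therefore $|k_j-d|\le C_2B^2/K^2<1$.\qed

\subsection{Proof of Theorem B}
By scaling, take $\tau=1/40$. Since an estimator may ignore points, we can assume $m=\lfloor\sqrt N(c\log d)^{d/4}\rfloor$. Take $f_d,f_{d+1}$ from Proposition \ref{matching} and apply Proposition \ref{pieces} to each. Let $\pi_k=\PP(\mathcal G)$, and let $\varepsilon_k$ be the total contribution of $\mathcal G^{\mathrm c}$ in part (2) of that proposition. Put $Q_d=(c_1\log d)^{d/2}$ and $Q_{d+1}=\sqrt d\,Q_d$, with $c_1\in(0,1)$ so small that
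\begin{equation}\label{close}
\|Q_df_d-Q_{d+1}f_{d+1}\|_{L^1}+Q_d\varepsilon_d+Q_{d+1}\varepsilon_{d+1}\le0.01.
\end{equation}

\textbf{Two random samples.} For $k\in\{d,d+1\}$ define
\[ \iota_k=\frac{\pi_kQ_k}{mk\omega_k},\qquad V_k=\frac{2m^2k\omega_k}{\pi_k^2Q_k},\qquad\text{so that}\qquad\pi_kV_k\iota_k=2m,\quad\tfrac12k\omega_kV_k\iota_k^2=Q_k. \]
Draw a Poisson process of \emph{pieces} $(\Sph,\psi,F)$ with the finite intensity $\mathrm d\nu_k=V_k\one_{\mathcal G}\dd\PP/\vol\Sph$. Translate each $F$ by an independent uniform vector in $[0,\Lambda]^D$, where $\Lambda$ is chosen last and is very large. Let $M$ be the union of the translated images. On each $\Sph$ draw a Poisson process of intensity $\iota_k\psi$, and call its image in $M$ a \emph{cluster}. The sample is the union of the clusters.

Let $\lambda=\iota_k\int_\Sph\psi$ be the mean size of the cluster of a given piece. Then $\int\lambda\dd\nu_k=2m$, and the bound on the radius gives $\lambda\le C^d(\log d)^{2d}/m$. Since $N\ge(\log d)^{8d}$,
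\begin{equation}\label{triples}
\int\lambda^3\dd\nu_k\le C^d(\log d)^{4d}/m=o(1).
\end{equation}

\textbf{The two samples look alike.} The nonempty clusters form a Poisson process on the space of finite subsets of $\RR^D$. Two Poisson processes can be coupled to agree except with probability at most the total mass of the absolute difference of their intensities. We bound this mass for each cluster size.

Clusters of three or more points have mass $o(1)$, by \eqref{triples}.

A piece yields exactly two points with probability $e^{-\lambda}\lambda^2/2$, and dropping the factor $e^{-\lambda}$ costs $o(1)$. Order the two points at random. As $\Lambda\to\infty$, the first point becomes uniform on the cube and independent of the difference of the two, up to an error that vanishes in total variation. By Proposition \ref{pieces}, the intensity of the difference is $\frac12Q_k\int f_k(w)\,\mathcal N(0,\frac wDI_D)\dd w$, up to mass $\frac12Q_k\varepsilon_k$. By \eqref{close}, the two intensities differ by at most $0.005+o(1)$. The same comparison shows that the two values of $\int\lambda^2\dd\nu_k$ differ by at most $0.01$.

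Single points become uniform on the cube as $\Lambda\to\infty$. Their total mass is
\[ \int\lambda e^{-\lambda}\dd\nu_k=2m-\int\lambda^2\dd\nu_k+o(1), \]
so their intensities differ by at most $0.01+o(1)$. Altogether, the laws of the two samples are within total variation distance $0.02$.

\textbf{The manifolds are admissible.} As $\Lambda\to\infty$, the pieces lie at mutual distance at least $1$ with probability tending to $1$. In that case $M$ is a smooth compact $k$-manifold of reach at least $\tau$. Its expected normalised volume is at most $2V_k/(\omega_k\tau^k)\le C^dm^2/Q_d$, which is at most $N/100$ when $c$ is small. The number of sample points has mean $2m$ and variance $\int(\lambda+\lambda^2)\dd\nu_k\le4m$. So with probability at least $0.98$, the pieces are separated, the normalised volume is at most $N$, and there are at least $m$ points.

Given the pieces and the number of points, $m$ of the points taken in random order are independent. Their common density on $M$ is proportional to $\psi$ divided by the Jacobian of $F$, and so satisfies $\pmax\le\kappa\pmin$. Suppose that an estimator had error at most $0.4$ on all admissible instances. Applied to these $m$ points, it would identify $k$ with error at most $0.42$ for both values of $k$. But the two errors must sum to at least $0.98$.\qed

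\section{Appendix}
\subsection{Notations and conventions}
\begin{itemize}
\item $|\cdot|$ is the Euclidean or Hilbert norm, and $\Ball_r(x)$ is the closed ball in $\RR^D$.
\item Integrals over a manifold are taken with respect to its volume measure.
\item $P_p$ is the orthogonal projection onto $T_pM$, and $R=1/100$.
\item $\lambda\gg d$ means that $\lambda/d$ exceeds a sufficiently large absolute constant.
\item $C$ and $c$ are positive constants that may change from line to line. They never depend on $d$, $D$ or $N$.
\end{itemize}

\subsection{Technical lemmas}
By \cite[Theorem 4.18]{Fed}, $M$ has reach at least $\tau$ if and only if
\begin{equation}\label{federer}
|(I-P_p)(x-p)|\le|x-p|^2/(2\tau)\qquad\text{for all }x,p\in M.
\end{equation}
By \cite{BLW}, the largest principal angle $\angle$ between $T_xM$ and $T_pM$ then satisfies $\sin(\angle/2)\le|x-p|/(2\tau)$. In particular, $P_x-P_p$ has operator norm at most $|x-p|/\tau$. In the lemmas below, $\tau=1$.

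\begin{lem}\label{chart}
For $p\in M$, the map $x\mapsto v=P_p(x-p)$ is a diffeomorphism from $\{x\in M:|x-p|<1/4\}$ onto an open subset of $T_pM$ containing $\{|v|\le1/5\}$. Write its inverse as $x=p+v+f(v)$, with Jacobian $J(x)$. Then, with $r=|x-p|$,
\[ |v|\le r\le1.01|v|,\qquad|f(v)|\le r^2/2,\qquad1\le J(x)\le e^{dr^2}. \]
\end{lem}
\begin{proof}
The first two bounds follow from \eqref{federer}. The singular values of $P_p$ on $T_xM$ lie in $[\sqrt{1-r^2},1]$, so the map is a local diffeomorphism and $J$ is as stated. If $x$ and $y$ have the same image, then
\[ |x-y|=|(I-P_p)(x-y)|\le|x-y|^2/2+|x-p|\,|x-y|\le|x-y|/2, \]
so $x=y$. The image meets $\{|v|\le1/5\}$ in a nonempty set that is both relatively open and compact, so it contains this ball.
\end{proof}

\begin{lem}\label{gauss}
Keep the notation of Lemma \ref{chart} and \eqref{weight}.
\begin{enumerate}
\item Let $\lambda\ge20Ad$, and let $v$ be a centred isotropic Gaussian vector in $T_pM$ with variance at most $1/\lambda$ per coordinate. Then
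\[ \EE\big[e^{\lambda r^4}\Omega_A(r);\ r\le1/10\big]\le2e^{(8A+64)d^2/\lambda}. \]
\item If $t\gg d$ and $R/2\le r_0\le1/10$, then
\[ \tfrac12e^{-d^2/t}\le\Big(\frac t\pi\Big)^{d/2}\int_{M\cap\Ball_{r_0}(p)}e^{-t|x-p|^2}\dd x\le2e^{Cd^2/t}. \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\lambda|v|^2\le4d$, then $\lambda r^2\le8d$ and the integrand is at most $e^{(8A+64)d^2/\lambda}$. Otherwise it is at most $e^{\lambda|v|^2/8}\le e^{-d/2}e^{\lambda|v|^2/4}$, and $\EE e^{\lambda|v|^2/4}\le2^{d/2}$.

(2) The middle term equals $\EE[Je^{-t|f(v)|^2};r\le r_0]$, where $v$ has variance $1/(2t)$ per coordinate. The upper bound follows from (1). The event $t|v|^2\le d$ has probability at least $1/2$, and on it $r\le r_0$ and $t|f(v)|^2\le d^2/t$.
\end{proof}

\begin{lem}\label{real}
Let $s\le R/100$ and $t\gg d$, with $tds^2\le1$. For each $x$ within $s$ of $M$,
\[ c\,\pmin e^{-Cd^2/t}\le\Big(\frac t\pi\Big)^{d/2}\EE\big[e^{-t|x-X-Y|^2};\ |x-X-Y|\le R\big]\le C\pmax e^{Cd^2/t}. \]
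Consequently $(t/\pi)^{d/2}Z(t)$ obeys the same bounds.
\end{lem}
\begin{proof}
Take $p\in M$ within $s$ of $x$. Then $|x-X-Y|^2$ differs from $|p-X|^2$ by at most $|p-X|^2/(2d)+12ds^2$. The event in the expectation contains $\{|p-X|\le R/2\}$ and is contained in $\{|p-X|\le2R\}$. Apply Lemma \ref{gauss}(2) with $t(1\pm\frac1{2d})$ in place of $t$.
\end{proof}

\begin{lem}\label{split}
For $z\in\mathbb C$ and $\xi,\eta\in\RR^D$, we can write $e^{z\xi\cdot\eta}=\langle\mathbf a(\xi),\mathbf b(\eta)\rangle$, with maps $\mathbf a,\mathbf b$ into a Hilbert space, in either of two ways:
\begin{enumerate}
\item Given $\beta>0$, with $|\mathbf a(\xi)|^2=e^{\beta|z||\xi|^2}$ and $|\mathbf b(\eta)|^2=e^{|z||\eta|^2/\beta}$.
\item On $\{|\xi|\le r\}$, with $|\mathbf a(\xi)|^2\le4/3$ and $|\mathbf b(\eta)|^2\le e^{4r|z||\eta|}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $z\ne0$. Work in $\bigoplus_{j\ge0}(\mathbb C^D)^{\otimes j}$, with the inner product conjugate-linear in the second argument. For (1), put $\mu=\sqrt{\beta|z|}$ and take the components $(\mu\xi)^{\otimes j}/\sqrt{j!}$ and $(\bar z\eta/\mu)^{\otimes j}/\sqrt{j!}$. For (2), take $(\xi/2r)^{\otimes j}$ and $(2r\bar z\eta)^{\otimes j}/j!$.
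\end{proof}

\end{document}
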